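\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\epsilon}
\newcommand{\ep}{\hfill{\vrule height 10pt width 8pt depth 0pt}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dynamical Localization for $d$-Dimensional Quantum Walks with Singular Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
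\maketitle

\begin{abstract}
We study coined quantum walks on $\Z^d$ whose transition amplitudes carry i.i.d.\ random phases. For coins close to one that confines the walker, dynamical localization is known when the phases have a bounded density. We prove it, with exponential decay in expectation, for every distribution whose atoms are smaller than a constant depending only on $d$. In particular, it holds for every atomless distribution. The proof uses neither a Wegner estimate nor unique continuation, and both can fail in this setting. We also show that for $d\geq2$ a restriction on the atoms is necessary, and that their admissible size tends to zero as $d\to\infty$.
\end{abstract}

\section{Introduction}

A coined quantum walk is a discrete time unitary dynamics for a lattice particle with an internal degree of freedom. Static disorder is commonly modelled by multiplying its transition amplitudes by independent random phases, and it is expected to suppress transport. In one dimension this was established in \cite{JM} and \cite{ASW}. In arbitrary dimension, Joye \cite{J} proved dynamical localization for coins close to a permutation matrix that confines the walker, assuming that the phases have a bounded density. His proof rests on the fractional moment method \cite{AM} in the unitary form of \cite{HJS}, \cite{ABJ}. Schaefer \cite{Sch} treated the hexagonal lattice with uniform phases. Joye, Schaefer and Warzel \cite{JSW} recently treated general graphs with one phase per vertex, again with a bounded density.

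Singular distributions have been studied mostly for the self-adjoint Anderson model. At large disorder, multiscale analysis \cite{FS} covers H\"older and sufficiently log-H\"older continuous laws \cite{CKM}, \cite{vDK}. For Bernoulli potentials, localization is known near the spectral edge \cite{BK}, \cite{DS}, \cite{LZ}, now in all dimensions \cite{LLZ}, and at large disorder on $\Z^2$ away from some exceptional energies \cite{Li}. The work closest to ours is that of Imbrie \cite{I}, who proved localization at large disorder for potentials uniformly distributed on sufficiently many equally spaced values. There the averaged eigenfunction correlator is shown to decay as a power of the distance. These results on discrete laws all use some form of unique continuation to derive a Wegner estimate.

The purpose of this paper is to remove the regularity assumption from the theorem of \cite{J} while keeping all its conclusions, including exponential decay in expectation. We assume only that the atoms of the distribution are small. Under this assumption the walk may have a positive density of compactly supported eigenvectors, all with the same eigenvalue, so the routes above are closed. We prove instead a maximum principle on the boundaries of the resonant regions, which gives no bound on solutions inside these regions.

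Several ingredients come from earlier work. The hierarchy of resonant regions goes back to Fr\"ohlich and Spencer \cite{FS}. The idea of gaining a small probability from one site at each order of magnitude of an eigenfunction is Imbrie's \cite{I}. We find these sites by following the growth of a solution rather than by bounding its decay from below. Our passage from one energy to all energies is a variant of those in \cite{ETV}, \cite{Ch}, and centers of localization are used as in \cite{dRJLS}. The eigenvectors in our counterexample are the cycle states known for Grover walks \cite{HKSS}.

We close this introduction with what is not proved here. The admissible size of the atoms that we obtain is very small, and we do not determine its optimal value. In particular, the positive result does not cover Bernoulli phases. Our counterexample disproves exponential decay in expectation for large atoms, but leaves open whether the spectrum remains pure point.

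\section{The Model and Main Results}

Let $I_\pm=\{\pm1,\dots,\pm d\}$ and $r(\tau)=\mbox{sign}(\tau)e_{|\tau|}\in\Z^d$, and write $|x|=\max_i|x_i|$. The Hilbert space $\C^{2d}\otimes l^2(\Z^d)$ has the basis $|\tau,x\ket$, with $\tau\in I_\pm$ and $x\in\Z^d$. Let $\omega^\tau_x$ be i.i.d.\ random variables on $\T={\mathbb R}/2\pi\Z$ with distribution $\mu$. For a coin $C\in U(2d)$, the walk of \cite{J} is
\begin{equation}
U_\omega(C)=\D(\omega)S(C\otimes\I),
\end{equation}
where $S|\tau,x\ket=|\tau,x+r(\tau)\ket$ and $\D(\omega)|\tau,x\ket=e^{i\omega_x^\tau}|\tau,x\ket$.

We call a coin $C_0$ {\em confining} if there is a map $q:I_\pm\to\Z^d$ such that
\begin{equation}\label{conf}
(C_0)_{\sigma,\tau}\neq0\ \Longrightarrow\ q(\sigma)=q(\tau)+r(\sigma).
\end{equation}
Then $U_\omega(C_0)$ leaves invariant the span of $\{|\tau,x+q(\tau)\ket\}_{\tau\in I_\pm}$ for each $x$. A permutation matrix $C_\pi$ is confining if and only if $r$ sums to zero over every cycle of $\pi$, which is the hypothesis of \cite{J}. There are other examples. For any $A\in U(d)$, the coin given by $C_0|k\ket=\sum_{j>0}A_{jk}|-j\ket$ and $C_0|-k\ket=|k\ket$ for $k>0$ is confining, with $q(k)=0$ and $q(-k)=-e_k$.

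The distribution enters only through its concentration function
\[
Q_\mu(h)=\sup\{\mu(J)\ |\ J\subset\T\mbox{ is a closed arc of length }h\},\qquad 0<h\leq1 .
\]
Note that $Q_\mu(h)\geq h/2\pi$, and that $Q_\mu(h)$ decreases to $\max_\theta\mu(\{\theta\})$ as $h\to0$. We denote the unit circle by $\U$. Our main result is the following.

\begin{theorem}\label{main}
For each $d\geq1$ there are positive constants $\vr_0,\gamma,\kappa,\ell_0$, depending only on $d$, with the following property. Let $C_0$ be confining, and let $\mu$, $h$ and $C\in U(2d)$ satisfy
\[
\vr:=Q_\mu(h)\leq\vr_0,\qquad \|C-C_0\|\leq h^\kappa .
\]
Then
\begin{enumerate}
\item $U_\omega(C)$ almost surely has pure point spectrum;
\item almost surely, $\sup_{n\in\Z}\big\||X|^pU_\omega(C)^n\psi\big\|<\infty$ for all $p\geq0$ and all finitely supported $\psi$, where $|X|$ is multiplication by $|x|$;
\item for all $\tau,\sigma\in I_\pm$ and all $x,y\in\Z^d$ with $|x-y|\geq\ell_0$,
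\begin{equation}\label{ec}
\E\Big[\sup_{f\in C(\U),\,\|f\|_\infty\leq1}\big|\bra\tau,x|f(U_\omega(C))|\sigma,y\ket\big|\Big]\leq\vr^{\gamma|x-y|}.
\end{equation}
\end{enumerate}
\end{theorem}

The left side of (\ref{ec}) never exceeds $1$. Choosing $h$ small therefore gives the following.

\begin{corollary}\label{cor}
Suppose that all atoms of $\mu$ have mass less than $\vr_0$. Then there are $\delta,g,c>0$ such that, for every coin within distance $\delta$ of a confining coin, statements 1 and 2 hold and the left side of (\ref{ec}) is at most $ce^{-g|x-y|}$ for all $x,y$.
\end{corollary}

\begin{remark}
This contains the main theorem of \cite{J}. It also covers every atomless $\mu$, whatever its modulus of continuity, and the uniform distribution on any set of more than $1/\vr_0$ points. For atomless $\mu$ the rate $g$ tends to infinity as $\delta\to0$. For H\"older continuous $\mu$ it is at least of order $\ln(1/\delta)$.
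\end{remark}

It is natural to ask whether Corollary \ref{cor} holds for every $\mu$ that is not a point mass. It does not. Let $p_c(d)$ be the critical probability of bond percolation on $\Z^d$. Let $\pi(\tau)=-\tau$, so that $C_\pi$ is confining, and set
\[
C_\eps=C_\pi\big(\I+(e^{i\eps}-1)|s\ket\bra s|\big),\qquad |s\ket=(2d)^{-1/2}\sum_{\tau\in I_\pm}|\tau\ket .
\]
Then $\|C_\eps-C_\pi\|\leq\eps$.

\begin{theorem}\label{counter}
Let $d\geq2$ and $\mu=p\delta_0+(1-p)\mu'$, where $\mu'$ is any probability measure on $[\pi/4,\pi/2]$ and $p>\sqrt{p_c(d)}$. For $C=C_\eps$ with $0<\eps<1/3$, the maximum over $\tau,\sigma$ of the left side of (\ref{ec}) is not $O(|x-y|^{-2d-2})$.
\end{theorem}

\begin{remark}
The best constant $\vr_0$ in Corollary \ref{cor} is thus positive and at most $\sqrt{p_c(d)}$. This bound tends to zero as $d\to\infty$, see \cite{G}.
\end{remark}

\begin{remark}
For these measures and coins, and for any $p>0$, each plaquette on which all phases vanish supports an eigenvector with eigenvalue $-1$; see Section \ref{sec:counter}. Hence Theorem \ref{main} covers walks for which unique continuation and the Wegner estimate both fail.
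\end{remark}

We derive Theorem \ref{main} from a finite volume statement. Let $\X=(\Z/M\Z)^d$ with the sup distance, and call its points {\em sites}. Let $V$ be a unitary operator on $l^2(\X;\C^\nu)$ whose $\nu\times\nu$ blocks satisfy
\begin{equation}\label{block}
V_{ab}=0\ \mbox{ if }|a-b|>1,\qquad\|V_{ab}\|\leq h^{\nu+2}\ \mbox{ if }a\neq b .
\end{equation}
An {\em index} is a pair $\alpha\in\X\times\{1,\dots,\nu\}$. We write $u(\alpha)\in\C$ and $u(a)\in\C^\nu$ for the values of a vector, and $|u(a)|$ for the Euclidean norm. Let $U=\D(\omega)V$, where $\D(\omega)$ is diagonal with entries $e^{i\omega_\alpha}$ and the $\omega_\alpha$ are i.i.d.\ with law $\mu$. An eigenvector of $U$ is {\em indecomposable} if it is not the sum of two nonzero eigenvectors with disjoint supports.

\begin{theorem}\label{twopoint}
There are positive constants $\vr_0,\gamma_1,\ell_1$, depending only on $d$ and $\nu$, such that the following holds if $\vr=Q_\mu(h)\leq\vr_0$. For all $x,y\in\X$ with $|x-y|\geq\ell_1$, there is an event ${\cal E}(x,y)$ of probability at least $1-\vr^{\gamma_1|x-y|}$ on which every normalized indecomposable eigenvector $u$ of $U$ satisfies
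\[
\min\{|u(x)|,|u(y)|\}\leq\vr^{\gamma_1|x-y|}.
\]
\end{theorem}

The proof runs as follows. At a non-resonant site, a solution of the eigenvalue equation is much smaller than at some neighbor. Repeating this produces chains of sites along which the solution grows geometrically. If a solution is small on the boundary of a region and grows along such a chain inside it, Green's identity nearly determines the phases on the chain, which is exponentially unlikely. We use this to enclose the resonant sites in regions that obey a maximum principle, and a Peierls argument shows that these regions are sparse. Green's identity at two different energies then gives Theorem \ref{twopoint}.

\section{Proofs}

Until Section \ref{sec:inf} we work in the setting of Theorem \ref{twopoint}. The letter $c$ denotes constants that depend only on $d$ and $\nu$ and may change from line to line. We take $\vr_0$ small in terms of $d$ and $\nu$; then $h\leq2\pi\vr$ is small too. All finite volume events below are semi-algebraic in the variables $e^{i\omega_\alpha}$, hence measurable.

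Two sites are {\em neighbors} if their distance is $1$. For $\Omega\subset\X$, let $\partial\Omega$ be the set of sites of $\X\setminus\Omega$ with a neighbor in $\Omega$. The restrictions to $\Omega$ of the norm and of the scalar product, which is linear on the right, are written $\|\cdot\|_\Omega$ and $\bra\cdot,\cdot\ket_\Omega$. Given an energy $z\in\U$, a {\em solution on $\Omega$} is a function $u:\Omega\cup\partial\Omega\to\C^\nu$ with $Uu=zu$ on $\Omega$. This notion involves only the phases in $\Omega$.

\subsection{Properties of Solutions}

Let $\D_a$ be the block of $\D(\omega)$ at $a$. The site $a$ is {\em resonant} at $z$ if $|\det(z-\D_aV_{aa})|<(h/\pi)^\nu$.

\begin{lemma}\label{res}
A site is resonant with probability at most $\nu\vr$. If $a\in\Omega$ is not resonant and $u$ is a solution on $\Omega$, then $a$ has a neighbor $b$ with $|u(a)|\leq h|u(b)|$.
\end{lemma}
{\bf Proof:} Let $p_j$ be the leading principal minor of order $j$ of $z\D_a^{-1}-V_{aa}$, with $p_0=1$. Then $p_j=ze^{-i\omega_j}p_{j-1}+p_j'$, where $\omega_j$ is the $j$th phase at $a$ and $p_{j-1},p_j'$ do not depend on it. A disk of radius $h/\pi$ meets $\U$ in an arc of length at most $h$. Hence $|p_j|<(h/\pi)|p_{j-1}|$ with probability at most $\vr$, which gives the first claim. At a non-resonant site we have $\|(z-\D_aV_{aa})^{-1}\|\leq(2\pi/h)^\nu$. By (\ref{block}), $|u(a)|\leq(2\pi)^\nu3^dh^2\max_{|b-a|=1}|u(b)|$.\ep

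The next lemma is Green's identity for $U$.

\begin{lemma}\label{green}
Let $u,u'$ be solutions on $\Omega$ for the phases $\omega,\omega'$ and the energies $z,z'$ respectively. Then, summing over the indices in $\Omega$,
\[
\Big|\sum_{\alpha}\big(1-z\overline{z'}e^{i(\omega'_\alpha-\omega_\alpha)}\big)\overline{u'(\alpha)}u(\alpha)\Big|\leq2\|u\|_{\partial\Omega}\|u'\|_{\partial\Omega}.
\]
\end{lemma}
{\bf Proof:} Extend $u,u'$ by zero. On $\Omega$ we have $(Vu)(\alpha)=ze^{-i\omega_\alpha}u(\alpha)$, and similarly for $u'$. Since $\bra Vu',Vu\ket=\bra u',u\ket$, the sum equals $\bra Vu',Vu\ket_{\X\setminus\Omega}-\bra u',u\ket_{\partial\Omega}$. Applying this identity to the pair $u,u$ gives $\|Vu\|_{\X\setminus\Omega}=\|u\|_{\partial\Omega}$, and likewise for $u'$.\ep

Probabilities will be estimated by a counting argument of Schwartz--Zippel type. Two distinct points $\theta,\theta'\in\T^n$ are {\em separated} if $|e^{i\theta_s}-e^{i\theta'_s}|\geq h/2$, where $s$ is the last coordinate in which they differ. For $F\subset\T^n$, let $N(F)$ be the largest size of a pairwise separated subset of $F$.

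\begin{lemma}\label{count}
For Borel $F\subset\T^n$ we have $\mu^{\otimes n}(F)\leq N(F)(4\vr)^n$.
\end{lemma}
{\bf Proof:} We use induction on $n$, the case $n=0$ being trivial. Cut $\T$ into an even number of equal arcs $J$ of length between $h$ and $2h$. Each has mass at most $2\vr$. Let $F_t\subset\T^{n-1}$ be the section of $F$ at $\theta_n=t$. Points whose last coordinates lie in different arcs of the same parity are separated. Hence $\sum_J\max_{t\in J}N(F_t)\leq2N(F)$, and
\[
\mu^{\otimes n}(F)\leq(4\vr)^{n-1}\sum_J2\vr\max_{t\in J}N(F_t)\leq N(F)(4\vr)^n .
\]
\ep

A {\em chain} is a sequence $b_1,\dots,b_n$ of distinct sites with $\prod_{i<n}|b_{i+1}-b_i|\leq2^n$. There are at most $c^n$ chains of length $n$ with a given first site. Indeed, the sum of $\prod_i|b_{i+1}-b_i|^{-d-1}$ over all of them is at most $c^n$, and each term is at least $2^{-n(d+1)}$.

For even $n$, a {\em marked chain} is a chain $b_1,\dots,b_n$ together with a choice of an index $\alpha_s$ at the site $b_{n/2+s}$, for $s=1,\dots,n/2$. Suppose that $0<|u(b_i)|\leq h|u(b_{i+1})|$ for all $i<n$. If $\alpha_s$ is chosen to be a largest component of $u(b_{n/2+s})$, then
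\begin{equation}\label{growth}
\sum_{j<s}|u(\alpha_j)|^2\leq2\nu h^2|u(\alpha_s)|^2,\qquad|u(b_1)|^2\leq\nu h^n|u(\alpha_s)|^2 .
\end{equation}

\subsection{Sealing the Resonances}

Fix $z$ and $\Lambda\subset\X$, regarded as a graph whose edges join neighbors. An edge is {\em inside} a set if both its ends belong to that set. Let
\[
m_k=4^{k+2},\qquad L_k=2^{m_k-1},\qquad k=0,1,\dots
\]
We construct sets $B_k\subset Z_k\subset\Lambda$, where $B_k$ is a union of connected components of $Z_k$. We start with $Z_0=B_0$, the set of resonant sites of $\Lambda$.

At stage $k$, let $d_k(a,b)$ be the least number of edges not inside $Z_k$ on a path in $\Lambda$ from $a$ to $b$. Set
\[
t_k(a)=d_k(a,B_k),\qquad Z_{k+1}=Z_k\cup\{t_k\leq2m_k\}.
\]
A component $Y$ of $Z_{k+1}$ that meets $B_k$ is a {\em $k$-block}, and its {\em core} is $Y^\circ=\{a\in Y\,|\,t_k(a)\leq m_k\}$. Each $k$-block will be declared sealed or unsealed, and $B_{k+1}$ is the union of the unsealed ones. Let $F_k$ be the set of sites of $\Lambda$ that lie neither in $B_k$ nor in the core of a block sealed before stage $k$.

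A $k$-block of diameter greater than $L_k$ is unsealed. Every other $k$-block $Y$ is {\em tested}. It {\em fails} the test if there is a marked chain of length $m_k$ in $Y^\circ\cap F_k$ such that, for each $s$, some solution $u$ on $Y^\circ$ satisfies
\begin{equation}\label{tuned}
\|u\|_{\partial Y^\circ}^2+\sum_{j<s}|u(\alpha_j)|^2<\frac h8|u(\alpha_s)|^2 .
\end{equation}
The solution may depend on $s$. The block is sealed if and only if it does not fail. A tested block satisfies $|Y\cup\partial Y|\leq(2L_k+3)^d\leq4^{dm_k}$.

The construction depends only on the phases in $\Lambda$. We record three of its properties.
\begin{itemize}
\item[(P1)] The function $t_k$ is constant on each component of $Z_k$ and changes by at most $1$ along an edge. The $k$-blocks cover $\{t_k\leq2m_k\}$, and $t_k\leq2m_k+1$ on them. The other components of $Z_{k+1}$ are components of $Z_k$ disjoint from $B_k$. All edges at a site of a core are inside the corresponding block.
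\item[(P2)] For $j<k$, a $j$-block is a connected subset of $Z_k$. It is therefore contained in or disjoint from $B_k$, each $k$-block, and the core of each $k$-block.
\item[(P3)] The cores of the $k$-blocks cover $B_k$. By induction, the sites of $F_k$ are non-resonant and belong to no core tested before stage $k$.
\end{itemize}

Let ${\cal G}_k$ be the $\sigma$-algebra generated by $B_0$ and by the phases in the cores tested before stage $k$. It determines $F_k$, the $k$-blocks and their cores.

\begin{lemma}\label{test}
Given ${\cal G}_k$, the tests of stage $k$ are independent, and each fails with probability at most $(c\vr)^{m_k/2}$.
\end{lemma}
{\bf Proof:} The cores tested at each stage are determined by the information gathered before that stage. Hence, given ${\cal G}_k$, the phase vectors at the sites outside the previously tested cores are independent. Each has the law $\mu^{\otimes\nu}$ conditioned on the site being resonant or not. Different $k$-blocks have disjoint cores, so their tests are independent. At a site of $F_k$, the conditional law has density at most $(1-\nu\vr)^{-1}\leq2$, by (P3) and Lemma \ref{res}.

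Fix one of the at most $c^{m_k}$ marked chains of length $m_k$ in $Y^\circ\cap F_k$, and freeze all phases other than the $\omega_{\alpha_s}$. Let $F\subset\T^{m_k/2}$ be the set of values of $(\omega_{\alpha_s})_s$ for which (\ref{tuned}) can be satisfied for every $s$. Suppose that $\omega,\omega'\in F$ differ for the last time in coordinate $s$, and let $u,u'$ be the corresponding solutions for this $s$. Lemma \ref{green} with $z'=z$, the Cauchy--Schwarz inequality and (\ref{tuned}) give
\begin{align*}
|e^{i\omega_{\alpha_s}}-e^{i\omega'_{\alpha_s}}|\,|u(\alpha_s)u'(\alpha_s)|
&\leq2\|u\|_{\partial Y^\circ}\|u'\|_{\partial Y^\circ}+2\sum_{j<s}|u(\alpha_j)u'(\alpha_j)|\\
&<\frac h4|u(\alpha_s)u'(\alpha_s)| .
\end{align*}
Thus $N(F)\leq1$. By Lemma \ref{count}, this marked chain causes a failure with conditional probability at most $(8\vr)^{m_k/2}$. Summing over the marked chains completes the proof.\ep

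\subsection{The Maximum Principle}

A site is {\em exposed} at stage $k$ if it is not in $B_k$ and is an end of an edge of $\Lambda$ that is not inside $Z_k$. By (P1), exposed sites belong to $F_k$.

\begin{proposition}\label{maxp}
The following statements hold for every $k$.

(a) Let $\Omega\subset\Lambda$ contain every component of $Z_k$ that it meets. Let $u$ be a solution on $\Omega$, and let $b_1\in\Omega$ be exposed at stage $k$, with $u(b_1)\neq0$. Then there is a sequence $b_1,\dots,b_n$ in $\Omega\cap F_k$, every initial segment of which is a chain, such that
\[
|u(b_i)|\leq h|u(b_{i+1})|,\qquad d_k(b_i,b_{i+1})\leq1\qquad(i<n),
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $b_n$ has a neighbor in $B_k$;
\item[(ii)] some $b\in\partial\Omega$ with $|u(b)|>|u(b_n)|$ is a neighbor of a site of $\Omega$ at $d_k$-distance $0$ from $b_n$.
\end{itemize}

(b) Let $Y$ be a sealed $k$-block and $u$ a solution on $Y^\circ$. If $b\in Y^\circ$ has a neighbor in $\Lambda\setminus Y^\circ$, then $|u(b)|\leq\max_{\partial Y^\circ}|u|$.
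\end{proposition}
{\bf Proof:} We prove (a) at stage $k$ assuming (b) at all earlier stages, and then deduce (b) at stage $k$.

{\em Construction of the sequence.} Given $b_i\in\Omega\cap F_k$, Lemma \ref{res} provides a neighbor $b'$ with $|u(b_i)|\leq h|u(b')|$. If $b'\in B_k$ or $b'\notin\Omega$, we stop, and (i) or (ii) holds. Otherwise, if $b'\in F_k$, we set $b_{i+1}=b'$ and call this an ordinary step.

In the remaining case, $b'$ lies in the core of a sealed $j$-block $Y$ with $j<k$. Take $j$ maximal. By (P1) and (P2), $Y\subset\Omega\setminus B_k$ and $b_i\in Y\cap\partial Y^\circ$. Let $b''$ maximize $|u|$ on $\partial Y^\circ$. By (b) we have $|u(b'')|\geq|u(b')|$. If $b''\notin\Lambda$, we stop, and (ii) holds. Otherwise $b''\in Y$. We then set $b_{i+1}=b''$ and call this a jump over $Y$. Note that $d_k(b_i,b_{i+1})=0$.

We check that $b''\in F_k$. The function $t_j$ changes along an edge from $b''$ to $Y^\circ$, so
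\begin{equation}\label{land}
\mbox{$b''$ is an end of an edge that is not inside $Z_j$.}
\end{equation}
By (P1), $b''$ is in no core of a stage before $j$. It is in no core of stage $j$, since it lies in $Y\setminus Y^\circ$. If it were in the core of a block sealed at a stage between $j$ and $k$, that core would contain $Y$ by (P2), contrary to the maximality of $j$.

The values $|u(b_i)|$ increase strictly, so the procedure ends. No block $Y$ is jumped twice, because a jump over $Y$ starts from a value below $\max_{\partial Y^\circ}|u|$ and ends at that maximum.

{\em The chain property.} Consider a jump from $b_i$ over a $j$-block $Y$. Its length is at most $L_j=2^{m_j-1}$, and $t_j(b_i)=m_j+1$. For an integer $t$ with $m_j+1\leq t\leq2m_j-1$, let $p\leq i$ be the first time at which $b_p\in Y$ and $t_j(b_p)\leq t$. All edges at $b_p$ are inside $Y$. Hence $p>1$, since $b_1$ is exposed.

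The step to $b_p$ is not a jump over a block of a stage after $j$, by (\ref{land}). It is not a jump over a $j$-block, since these are disjoint and $Y$ is jumped only later. It is not a jump over a block of a stage before $j$, since such a block would lie in $Y$ and $t_j$ would be constant on it. So it is an ordinary step inside $Y$, along which $t_j$ drops from $t+1$ to $t$.

The jump is therefore preceded by $m_j-1$ ordinary steps along edges that are inside $Y$ but not inside $Z_j$. Such an edge determines $j$ and $Y$, so different jumps are assigned disjoint sets of steps. The product of the step lengths over an initial segment with $n'$ sites is thus at most $2^{n'}$. This proves (a).

{\em Proof of (b).} The site $b$ satisfies $t_k(b)=m_k$ and has a neighbor with $t_k=m_k+1$, so it is exposed. Suppose that $|u(b)|>\max_{\partial Y^\circ}|u|$, and apply (a) with $\Omega=Y^\circ$ and $b_1=b$. Alternative (ii) is impossible. Hence $t_k(b_n)\leq1$, and so $n\geq m_k$. Mark the chain $b_1,\dots,b_{m_k}$ as in (\ref{growth}). The left side of (\ref{tuned}) is then at most
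\[
\big(\nu(4^dh)^{m_k}+2\nu h^2\big)|u(\alpha_s)|^2<\frac h8|u(\alpha_s)|^2
\]
for every $s$. Thus $Y$ fails its test, a contradiction.\ep

\subsection{Fixed Energy Estimate}

We now show that $Z_k$ can be large only if there are proportionally many resonant sites or failed tests. The constant of proportionality must be uniform in $k$ for the final decay to be exponential.

Fix an ordering of $\X$, and call the first site of a block its {\em root}. For $A\subset\Lambda$, define
\[
w_k(A)=|A\cap B_0|+\sum_{j<k}m_j\cdot\#\{\mbox{$j$-blocks that fail their test and have their root in $A$}\}.
\]
Set $\eps_k=176m_k/L_k$, $\theta_0=705$ and $\theta_{k+1}=(1+\eps_k)\theta_k$. Then $\eps_k<1/3$ and $\theta_k<800$ for all $k$.

\begin{lemma}\label{animal}
Let $Y$ be a component of $Z_k$, and let $T$ be a list of $t\geq0$ sites of $Y$, repetitions being allowed. There is a nonempty connected set $A\subset Y$ containing $T$ such that
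\begin{equation}\label{an}
|A|+44m_k{\bf 1}_{\{Y\subset B_k\}}\leq\theta_kw_k(A)+3m_k(t-2)_+ .
\end{equation}
\end{lemma}
{\bf Proof:} For $k=0$ take $A=Y$. Then $w_0(A)=|A|\geq1$, and $\theta_0=1+44m_0$. Assume the claim at stage $k$. By (P1), it persists at stage $k+1$ for the components that are not $k$-blocks.

Let $Y$ be a $k$-block, and put $s=(t-2)_+$. If $Y$ fails its test, add its root to $T$. If its diameter exceeds $L_k$, add two sites of $Y$ at distance greater than $L_k$. The new list $T'$ has length $t'\leq s+4$.

Contract each component of $Z_k$ in $Y$ to a vertex. This gives a connected graph with $n\geq1$ special vertices, which come from $B_k$. By (P1), every vertex is within graph distance $2m_k+1$ of a special one. Consequently, whenever the special vertices are split into two nonempty classes, some pair from different classes is at distance at most $4m_k+3$. Starting from one special vertex, we can therefore attach all the others, and then the points of $T'$, by successive shortest paths. The resulting tree has at most $5m_kn+3m_kt'$ vertices and at most $n+t'$ leaves.

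For each vertex $v$ of the tree that is a component of $Z_k$, list the sites of $v$ at which the tree edges end, together with the entries of $T'$ in $v$. The lengths $t_v$ of these lists satisfy
\[
\sum_v(t_v-2)_+\leq\sum_v(\deg v-2)_++t'\leq n+2t' .
\]
Apply the induction hypothesis to each list. Let $A$ be the union of the resulting sets and of the remaining vertices of the tree. It is connected, contains $T'$, and satisfies
\[
|A|+44m_kn\leq\theta_kw_k(A)+3m_k(n+2t')+5m_kn+3m_kt' .
\]
Since $t'\leq s+4n$, this yields
\begin{equation}\label{an2}
|A|\leq\theta_kw_k(A)+9m_ks .
\end{equation}
Recall that $3m_{k+1}=12m_k$ and $44m_{k+1}=176m_k$. If $Y$ is sealed, (\ref{an2}) implies (\ref{an}) at stage $k+1$. If $Y$ fails its test, we use in addition $w_{k+1}(A)\geq w_k(A)+m_k$ and $\theta_k\geq176$. If the diameter of $Y$ exceeds $L_k$, then $|A|>L_k$, so $|A|+176m_k\leq(1+\eps_k)|A|$. In this case we multiply (\ref{an2}) by $1+\eps_k\leq4/3$.\ep

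Let $\ell\geq10$ with $3\ell<M/2$, and consider one of the annuli
\begin{equation}\label{annuli}
\Lambda_j=\{a\in\X\ |\ (j-1)\ell<|a-x|\leq j\ell\},\qquad j=1,2,3 .
\end{equation}
Its {\em inner} and {\em outer faces} consist of the sites with $|a-x|=(j-1)\ell+1$ and $|a-x|=j\ell$ respectively. Let $k_*$ be the least $k$ with $m_k\geq\ell$, and perform the stages $k<k_*$ of the construction in $\Lambda=\Lambda_j$. The annulus is {\em good at $z$} if $B_{k_*}=\emptyset$ and the $d_{k_*}$-distance between its faces is at least $\ell/2$. Otherwise it is {\em bad}.

\begin{proposition}\label{fixed}
For every $z\in\U$, we have $\P(\Lambda_j\mbox{ is bad at }z)\leq c\,\ell^d\vr^{\ell/16000}$.
\end{proposition}
{\bf Proof:} Write $w=w_{k_*}$. We claim that a bad annulus contains a nonempty connected set $A$ with
\begin{equation}\label{heavy}
w(A)\geq(|A|+\ell)/4000 .
\end{equation}
If $B_{k_*}\neq\emptyset$, this follows from Lemma \ref{animal} with $t=0$. Otherwise, contract the components of $Z_{k_*}$. The faces are then joined by a simple path with fewer than $\ell/2$ edges. Apply Lemma \ref{animal} to the entry and exit sites of each component on this path. This gives a connected set $A$ that meets both faces, with $|A|\leq800w(A)+\ell/2+1$. Since $|A|\geq\ell\geq10$, (\ref{heavy}) follows.

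For a fixed set $A$, at most $|A|$ blocks of a given stage have their root in $A$. Conditioning successively on the ${\cal G}_k$ and using Lemmas \ref{res} and \ref{test}, we get
\[
\E\,\vr^{-w(A)/4}\leq\Big((1+\nu\vr^{3/4})\prod_{k\geq0}\big(1+(c\vr)^{m_k/4}\big)\Big)^{|A|}\leq2^{|A|}.
\]
There are at most $c\,\ell^dc^n$ connected subsets of $\Lambda_j$ of size $n$. By Markov's inequality, the probability that one of them satisfies (\ref{heavy}) is at most $c\,\ell^d\sum_{n\geq1}c^n\vr^{(n+\ell)/16000}$.\ep

\subsection{From One Energy to All Energies}

The construction may be arbitrarily sensitive to $z$. However, it cannot change very often.

\begin{lemma}\label{cells}
For each configuration of the phases in $\Lambda_j$, there is a partition of $\U$ into at most $c^\ell$ points and open arcs, on each of which the outcome of all stages $k<k_*$ is constant.
\end{lemma}
{\bf Proof:} Whether a site is resonant depends on the sign of a trigonometric polynomial in $z$ of degree at most $\nu$. So $B_0$ is constant on each piece of a partition with at most $c\,\ell^d$ pieces.

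Consider a piece on which the stages before $k$ are constant. The blocks and marked chains of stage $k$ are then fixed, and the tests involve at most $\ell^dc^{m_k}$ conditions of the form (\ref{tuned}). Each asks whether a fixed Hermitian form $G$ takes a positive value on the kernel of a matrix $A(z)$, which is affine in $z$ and has size at most $c\,\ell^d$. Let $n_+$ denote the number of positive squares of a form. The classical identity
\[
n_+(H(z))=\mbox{rank}\,A(z)+n_+\big(G|_{\ker A(z)}\big),\qquad H(z)=\begin{pmatrix}G&A(z)^*\\A(z)&0\end{pmatrix},
\]
follows from a change of the variable $v$ in the form $G(u)+2\,\mbox{Re}\bra v,A(z)u\ket$ that removes all terms of $G$ not restricted to the kernel.

On $\U$, the minors of $A(z)$ and $H(z)$ are trigonometric polynomials of degree at most $c\,\ell^d$. Both ranks are therefore constant outside a set of at most $c\,\ell^d$ points. On an arc where the rank of $H(z)$ is constant, so is $n_+(H(z))$, by continuity of the eigenvalues.

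Thus stage $k$ multiplies the number of pieces by at most $\ell^{2d}c^{m_k}$. The lemma follows, because $k_*\leq\ln\ell$ and $\sum_{k<k_*}m_k\leq2\ell$.\ep

\begin{corollary}\label{allz}
With probability at least $1-c^\ell\vr^{\ell/16000}$, for every $z\in\U$ at least two of the annuli (\ref{annuli}) are good at $z$.
\end{corollary}
{\bf Proof:} Take the coarsest partition in Lemma \ref{cells} that has $\{1\}$ as a piece. Let $S_j$ consist of its points and the midpoints of its arcs. Suppose that $\Lambda_i$ and $\Lambda_j$, with $i\neq j$, are both bad at $z$. Let $J_i,J_j$ be the pieces containing $z$.

If $J_j$ contains a point of $S_i$, then $\Lambda_j$ is bad at that point. Otherwise $J_i$ is an open arc, and the connected set $J_j$ meets it and avoids its endpoints. Then $J_j\subset J_i$, so $\Lambda_i$ is bad at a point of $S_j$.

Each $S_i$ has at most $c^\ell$ points and is independent of the phases in the other annuli. The claim follows from Proposition \ref{fixed} and a union bound.\ep

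\subsection{Proof of Theorem \ref{twopoint}}

Let $|x-y|\geq\ell_1$, with $\ell_1$ large, and set
\[
\ell=\lfloor(|x-y|-1)/3\rfloor,\qquad n=2\lfloor\ell/10\rfloor,\qquad\eta=\vr^{n/8}.
\]
If $\Lambda_j$ is good at $z$, let $R_j$ consist of the ball $\{|a-x|\leq(j-1)\ell\}$ and the sites of $\Lambda_j$ within $d_{k_*}$-distance $n$ of the inner face. Then $x\in R_j$ and $y\notin R_j$. By Lemma \ref{cells}, as $z$ varies, $R_j$ ranges over a family ${\cal R}_j$ of at most $c^\ell$ sets. This family depends only on the phases in $\Lambda_j$.

Let $\Gamma_j=\partial R_j\cup\partial(\X\setminus R_j)$. Every edge leaving $R_j$ lies in $\Lambda_j$, and its ends are at $d_{k_*}$-distances $n$ and $n+1$ from the inner face. So the sites of $\Gamma_j$ are exposed, and they are at $d_{k_*}$-distance at least $n$ from both faces.

Assume that the event of Corollary \ref{allz} occurs. Let $u$ be a normalized indecomposable eigenvector with eigenvalue $z$, and suppose that $|u(x)|,|u(y)|\geq\sqrt\nu\,\eta$. Choose two annuli $\Lambda_i,\Lambda_j$ that are good at $z$, labelled so that
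\[
\max_{\Gamma_i}|u|\leq\max_{\Gamma_j}|u| .
\]
The right side is positive. Otherwise the restrictions of $u$ to $R_j$ and to its complement would both be nonzero eigenvectors.

Apply Proposition \ref{maxp}(a) in $\Lambda_j$, starting from a maximum point $b_1$ of $|u|$ on $\Gamma_j$. Since $B_{k_*}=\emptyset$, the sequence ends at $d_{k_*}$-distance $0$ from a face, so it has at least $n$ sites. Mark the chain formed by its first $n$ sites as in (\ref{growth}).

Let $\Omega$ be whichever of $R_i$ and $\X\setminus R_i$ is disjoint from $\Lambda_j$. It contains $x$ or $y$, so it contains an index $\beta$ at one of these sites with $|u(\beta)|\geq\eta$. Moreover $\|u\|^2_{\partial\Omega}\leq|\Lambda_i||u(b_1)|^2$. Since $h\leq2\pi\vr$, we have $\nu|\Lambda_i|h^n\leq h\eta^2/16$. Hence (\ref{growth}) gives, for $s=1,\dots,n/2$,
\begin{equation}\label{cond}
|u(\beta)|\geq\eta,\qquad\sum_{t<s}|u(\alpha_t)|^2\leq\frac h8|u(\alpha_s)|^2,\qquad\|u\|^2_{\partial\Omega}\leq\frac{h\eta^2}{16}|u(\alpha_s)|^2,
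\end{equation}
and $u(\alpha_s)\neq0$.

We now bound the probability of this situation. Fix $i,j,\beta$ and a marked chain of length $n$ in $\Lambda_j$. Freeze all phases other than the $\omega_{\alpha_s}$. This fixes ${\cal R}_i$, and we fix one of the corresponding sets $\Omega$. Let $F\subset\T^{n/2}$ be the set of values of $(\omega_{\alpha_s})_s$ for which $U$ has a normalized eigenvector, with any eigenvalue, that satisfies (\ref{cond}) and $u(\alpha_s)\neq0$ for all $s$.

Let $\omega,\omega'\in F$ be separated and differ for the last time in coordinate $s$. Let $u,u'$ be corresponding eigenvectors, with eigenvalues $z,z'$. Lemma \ref{green} on the whole of $\X$ gives
\[
|z-z'|\geq|z-z'||\bra u',u\ket|=\Big|\sum_{t\leq s}\big(1-e^{i(\omega'_{\alpha_t}-\omega_{\alpha_t})}\big)\overline{u'(\alpha_t)}u(\alpha_t)\Big|\geq\frac h4|u(\alpha_s)u'(\alpha_s)| .
\]
The two configurations agree on $\Omega$. So Lemma \ref{green} on $\Omega$ gives
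\[
|z-z'||\bra u',u\ket_\Omega|\leq2\|u\|_{\partial\Omega}\|u'\|_{\partial\Omega}\leq\frac{h\eta^2}8|u(\alpha_s)u'(\alpha_s)| .
\]
Therefore $|\bra u',u\ket_\Omega|\leq\eta^2/2$.

Given $N$ pairwise separated points of $F$, multiply their eigenvectors by phases so that all the values at $\beta$ are positive, and let $v$ be their sum. Then
\[
N^2\eta^2\leq\|v\|_\Omega^2\leq N+N^2\eta^2/2 ,
\]
so $N(F)\leq2\eta^{-2}$. By Lemma \ref{count}, $F$ has measure at most $2\eta^{-2}(4\vr)^{n/2}=2^{n+1}\vr^{n/4}$.

There are at most $c^\ell$ choices of $i,j,\beta$, the marked chain and $\Omega$. Hence, outside an event of probability at most $c^\ell(\vr^{\ell/16000}+\vr^{n/4})$, every normalized indecomposable eigenvector satisfies $\min\{|u(x)|,|u(y)|\}<\sqrt\nu\,\vr^{n/8}$. For $\vr_0$ small and $\ell_1$ large, this proves the theorem with $\gamma_1=10^{-5}$.\ep

\subsection{Finite vs.\ Infinite Volume}\label{sec:inf}

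We first bound the eigenfunction correlator on $\X$. Let $P_z$ denote the eigenprojections of $U$, and put $\lambda=\vr^{\gamma_1}$.

\begin{proposition}\label{corr}
If $\alpha,\beta$ are indices at sites $x,y$ with $|x-y|\geq2\ell_1$, then
\[
\E\sum_z|\bra\alpha|P_z|\beta\ket|\leq c\lambda^{|x-y|/8}.
\]
\end{proposition}
{\bf Proof:} Let ${\cal U}$ be the orthonormal family obtained by normalizing the nonzero vectors $P_z|\beta\ket$. Then
\[
\sum_z|\bra\alpha|P_z|\beta\ket|=\sum_{u\in{\cal U}}|u(\alpha)u(\beta)| .
\]
Each $u\in{\cal U}$ is indecomposable. Indeed, if $P_z|\beta\ket=u_1+u_2$ is a sum of eigenvectors with disjoint supports, and $u_1(\beta)=0$, then $\|u_1\|^2=\bra u_1,P_z\beta\ket=\overline{u_1(\beta)}=0$.

For a site $b$, let ${\cal U}_b$ consist of those $u\in{\cal U}$ for which $b$ is the first site at which $|u|$ is maximal. Let $\rho_b$ be the least integer $\rho\geq\ell_1$ such that ${\cal E}(a,b)$ holds whenever $|a-b|>\rho$. By Theorem \ref{twopoint}, $\E\rho_b^d\leq c$. Each $u\in{\cal U}_b$ satisfies $|u(a)|\leq\lambda^{|a-b|}$ for $|a-b|>\rho_b$. So at least half of $\|u\|^2$ lies within distance $\rho_b$ of $b$. Bessel's inequality gives $|{\cal U}_b|\leq2\nu(2\rho_b+1)^d$, whence $\E|{\cal U}_b|\leq c$.

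For $|a-b|\geq\ell_1$ we split according to ${\cal E}(a,b)$ and use Bessel's inequality on its complement. This gives
\[
\E\sum_{u\in{\cal U}_b}|u(a)|^2\leq\lambda^{2|a-b|}\E|{\cal U}_b|+\nu\lambda^{|a-b|}\leq c\lambda^{|a-b|}.
\]
Every site $b$ is at distance at least $|x-y|/2$ from $x$ or from $y$. By the Cauchy--Schwarz, Bessel and Jensen inequalities,
\[
\E\sum_{u\in{\cal U}}|u(x)||u(y)|\leq\sqrt\nu\sum_{a\in\{x,y\}}\Big(\sum_{b:\,|b-a|\geq|x-y|/2}c\lambda^{|a-b|}\Big)^{1/2}\leq c\lambda^{|x-y|/8}.
\]
\ep

\noindent{\bf Proof of Theorem \ref{main}:} Condition (\ref{conf}) is unchanged if we add a constant to $q$ on a class of coin states linked by nonzero entries of $C_0$. We may thus assume $|q|\leq2d-1$. Attach the basis vector $|\tau,x\ket$ to the site $\lfloor(x-q(\tau))/4d\rfloor\in\Z^d$, the integer part being taken in each coordinate. Every site carries $\nu=2d(4d)^d$ basis vectors. If $|\tau,x\ket$ and $|\sigma,y\ket$ are attached to $a$ and $b$, then $|x-y|\leq4d(|a-b|+2)$.

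The operator $V=S(C\otimes\I)$ changes $x-q(\tau)$ by at most $4d-1$, and $S(C_0\otimes\I)$ does not change it. Hence $V$ satisfies (\ref{block}) if we take $\kappa=\nu+2$. The same holds for the walk on the torus $(\Z/4dM\Z)^d$. Let $U_M$ be this finite walk, with the phases taken from a fundamental domain centered at the origin.

For fixed basis vectors $\alpha,\beta$ and a trigonometric polynomial $f$, we have $\bra\alpha|f(U_M)|\beta\ket=\bra\alpha|f(U_\omega(C))|\beta\ket$ when $M$ is large. Trigonometric polynomials are dense in $C(\U)$. Therefore, as in \cite{JSW},
\[
\sup_{\|f\|_\infty\leq1}|\bra\alpha|f(U_\omega(C))|\beta\ket|\leq\liminf_{M\to\infty}\sum_z|\bra\alpha|P_z(U_M)|\beta\ket| .
\]
Fatou's lemma and Proposition \ref{corr} give (\ref{ec}), with $\gamma=\gamma_1/(64d)$ and $\ell_0$ large enough.

By (\ref{ec}), almost surely
\[
\sum_{\tau,x}|x|^p\sup_{n\in\Z}|\bra\tau,x|U_\omega(C)^n|\sigma,y\ket|<\infty
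\]
for all integers $p\geq0$ and all $\sigma,y$. This proves statement 2. In particular, the orbit of every basis vector is relatively compact. By the RAGE theorem, every basis vector then lies in the closed span of the eigenvectors, which is statement 1.\ep

\subsection{Large Atoms}\label{sec:counter}

\noindent{\bf Proof of Theorem \ref{counter}:} Here constants may depend on $p$. We identify $|\tau,x\ket$ with the directed nearest neighbor edge $e$ from $e^-=x-r(\tau)$ to $e^+=x$, and write $\bar e$ for the reversed edge. With $\xi=e^{i\eps}-1$, the walk $U=U_\omega(C_\eps)$ acts by
\[
(Uu)(e)=e^{i\omega_e}\big(u(\bar e)+\xi\varphi(e^-)\big),\qquad\varphi(x)=\frac1{2d}\sum_{f^+=x}u(f).
\]
Call an edge open if $\omega_e=\omega_{\bar e}=0$. The open edges form a supercritical bond percolation with parameter $p^2$. A {\em flow} is a vector $u\in l^2$, supported on open edges, with $u(\bar e)=-u(e)$ and $\varphi=0$.

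{\em The eigenspace at $-1$ is the space of flows.} Every flow satisfies $Uu=-u$. Conversely, let $u\in l^2$ satisfy $Uu=-u$. On an open edge,
\[
u(e)+u(\bar e)=-\xi\varphi(e^-)=-\xi\varphi(e^+).
\]
Thus $\varphi$ is constant on open clusters, and it vanishes on infinite ones. On a closed edge we have $\omega_e+\omega_{\bar e}\in[\pi/4,\pi]$. The two equations for $u(e)$ and $u(\bar e)$ then have a determinant of modulus at least $2\sin(\pi/8)$, so $|u(e)|\leq3\eps\|\varphi\|_\infty$.

Now sum the definition of $\varphi$ over a finite cluster, pairing each open edge with its reverse. This gives $|\varphi|\leq3\eps\|\varphi\|_\infty$ on that cluster. Since $3\eps<1$, we get $\varphi=0$, and $u$ is a flow.

The projection $P$ onto the flows is the strong limit of $((\I-U)/2)^n$. If the theorem were false, we would therefore have
\begin{equation}\label{decay}
\E|\bra f|P|e\ket|\leq c(1+|f^+-e^+|)^{-2d-2}.
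\end{equation}

{\em A long open loop.} We use the theorem of Antal and Pisztora \cite[Theorem 1.1]{AP}: in supercritical percolation there is a constant $\rho$ such that the probability that $0$ and $y$ are connected, but not by an open path of length at most $\rho\|y\|_1$, decays exponentially in $\|y\|_1$. Fix a large integer $k$. For large $R$, let $x_1,\dots,x_k$ be lattice points nearest to the vertices of a regular $k$-gon of radius $R$, centered at the origin in the plane of the first two coordinates. We choose $k$ so that consecutive points satisfy $\rho\|x_{i+1}-x_i\|_1\leq R/4$.

By the FKG inequality and the uniqueness of the infinite cluster \cite{G}, these points are all connected with a probability bounded below independently of $R$. Hence, with probability at least some $p_0>0$, for all large $R$ there is a closed open path with the following properties. It has length at most $kR/4$ and lies in $\{|x|\leq2R\}$. It winds once around the axis on which the first two coordinates equal $1/2$, and it stays at Euclidean distance at least $R/2$ from this axis.

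Let $J(e)$ be the number of times this path traverses $e$, minus the number of times it traverses $\bar e$. Then $J$ is a flow, so $PJ=J$. Let $\vartheta(f)\in(-\pi,\pi)$ be the increment along $f$ of the polar angle around the axis. Then
\[
4\pi=\sum_f\vartheta(f)J(f)=\sum_eJ(e)\sum_f\vartheta(f)\bra f|P|e\ket ,
\]
where the sums converge absolutely almost surely by (\ref{decay}).

If $J(e)\neq0$, there is a finitely supported function $G$ with $|G|\leq\pi$ such that $\vartheta(f)=G(f^+)-G(f^-)$ whenever $|f^+-e^+|<R/10$. It is obtained by truncating a branch of the angle and subtracting a constant. Since $P|e\ket$ is a flow,
\[
\sum_f\big(G(f^+)-G(f^-)\big)\bra f|P|e\ket=0 .
\]
Consequently, with probability at least $p_0$,
\[
4\pi\leq cR\sum_{|e^+|\leq2R}\ \sum_{|f^+-e^+|\geq R/10}|\bra f|P|e\ket| .
\]
By (\ref{decay}), the expectation of the right side is at most $c/R$. This is a contradiction for large $R$.\ep

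\end{document}
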